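\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\s}{\mathbf s}
\newcommand{\del}{\partial}
\newcommand{\hf}{\widehat{HF}}
\newcommand{\cf}{\widehat{CF}}
\newcommand{\hF}{\widehat F}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Giroux torsion and the trefoil]{Contact Ozsv\'ath--Szab\'o Invariants,\\ Giroux Torsion and the Trefoil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that positive Giroux torsion forces the contact Ozsv\'ath--Szab\'o invariant of a closed contact 3--manifold to vanish over $\Z$. This contains the vanishing theorem of Lisca and Stipsicz, and was first proved by Ghiggini, Honda and Van Horn-Morris. Our argument uses neither sutured Floer homology nor convex surfaces. Fourteen Legendrian surgeries in the torsion layer give a cobordism which contains a fixed indefinite 4--manifold bounded by 0--surgery on the trefoil, and the maps induced by this cobordism are therefore zero.
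\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $T^2=\R^2/\Z^2$, and for $n\geq 1$ consider the contact manifold
\[
\T_n=\bigl(T^2\times[0,1],\ \ker(\cos(2\pi nz)\,dx-\sin(2\pi nz)\,dy)\bigr).
\]
Following Giroux~\cite{Gi}, the \emph{torsion} $\Tor(Y,\xi)$ of a contact 3--manifold is the supremum of those $n$ for which $(Y,\xi)$ contains a copy of $\T_n$, and is $0$ if there are none. Below, closed 3--manifolds are connected and oriented, contact structures are positive and cooriented, and Floer groups have untwisted $\Z$--coefficients.

Ghiggini~\cite{Gh} conjectured that the contact Ozsv\'ath--Szab\'o invariant $c(Y,\xi)\in\hf(-Y)/\pm1$ is zero whenever the torsion is positive. Lisca and Stipsicz studied this question for \emph{OSz--simple} manifolds, that is, those $Y$ for which the natural map $HF^\infty(Y)\to HF^+(Y)$ is onto in every spin$^c$ structure. Their main result is the following.

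\begin{thm}[\cite{LS}]\label{t:LS}
If $Y$ is OSz--simple, then $c(Y,\xi)=0$ for every $\xi$ with $\Tor(Y,\xi)>1$. If moreover $b_1(Y)\leq1$, the same holds for every $\xi$ with $\Tor(Y,\xi)>0$.
\end{thm}

They build a Stein cobordism with $b_2^+>0$ from $Y$ to itself by Legendrian surgery in $\T_2$. Such a cobordism induces zero on $HF^\infty$, and the assumption on $Y$ transfers this to $\hf$. The second assertion takes considerably more work. It requires convex surface theory to identify the contact structure produced by a shorter sequence of surgeries, followed by an argument with gradings and ranks.

The whole conjecture was later settled by Ghiggini, Honda and Van Horn-Morris. Their theorem, which contains both assertions of Theorem~\ref{t:LS}, is the statement we prove here.

\begin{thm}[\cite{GHV}]\label{t:main}
Let $(Y,\xi)$ be a closed contact 3--manifold. If $\Tor(Y,\xi)>0$ then $c(Y,\xi)=0$.
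\end{thm}

The proof in~\cite{GHV} localizes the problem by cutting the contact 3--manifold. It relies on sutured Floer homology, on the contact class for manifolds with convex boundary and its restriction theorem~\cite{HKM1}, on the theory of tight contact structures on $T^2\times[0,1]$, and on the computation of two sutured groups and of a map between them. The later proofs of Massot~\cite{Mas} and Mathews~\cite{Mat} rely on the sutured gluing maps of~\cite{HKM2}.

We need none of these tools, because we localize in the smooth 4--dimensional cobordism instead. A thickening of the torsion layer, together with fourteen Stein 2--handles attached to it, forms a 4--manifold $P$ which does not depend on $Y$. It has $b_2^+(P)>0$, and its boundary is 0--surgery on the trefoil, which is OSz--simple. Thus $\del P$ takes over the role that $Y$ plays in~\cite{LS}, and no assumption on $Y$ remains. We never have to identify the result of the surgeries, and the only property of $c(Y,\xi)$ we use is its naturality under Legendrian surgery.

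The closest earlier argument is that of~\cite{LS}. From it we take the idea of spelling the relation $(a^3b)^3=1$ with Legendrian curves in order to make $b_2^+$ positive, although we use none of the results proved there. Playing $b_2^+>0$ against the surjectivity of $HF^\infty\to HF^+$ goes back to the work of Ozsv\'ath and Szab\'o on fillings of $L$--spaces~\cite{OSgen}. Factoring a cobordism through a connected sum is familiar from proofs of adjunction inequalities, where one splits off the neighbourhood of a surface; see~\cite{OSfour} and especially~\cite[Section~3]{HR}. What we add is the choice of $P$ as the piece to split off.

Section~\ref{s:second} states the standard facts about Floer homology that we use. In Section~\ref{s:third} we construct $P$ and prove a vanishing result for smooth cobordisms. Theorem~\ref{t:main} is deduced in Section~\ref{s:fourth}.

\section{Contact Ozsv\'ath--Szab\'o invariants}\label{s:second}

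\subsection*{Ozsv\'ath--Szab\'o homologies}

We write $\hf(Y)$, $HF^+(Y)$ and $HF^\infty(Y)$ for the direct sums over all spin$^c$ structures. A spin$^c$ cobordism $(W,\s)$ induces maps $\hF_{W,\s}$, $F^+_{W,\s}$ and $F^\infty_{W,\s}$, defined up to sign, which commute with the natural homomorphisms
\[
\hf\stackrel{\iota}{\longrightarrow}HF^+\stackrel{\varphi}{\longleftarrow}HF^\infty ;
\]
see~\cite{OSfour}. For $S^3$ the map $\iota$ is injective. If $W$ goes from $Y$ to $Y'$, then $\overline W$ denotes the same oriented 4--manifold regarded as a cobordism from $-Y'$ to $-Y$. Basepoints are suppressed from the notation.

\begin{thm}[\cite{OSfour}, Theorem~3.4]\label{t:comp}
Let $W$ be the cobordism $W'$ followed by the cobordism $W''$, glued along a connected 3--manifold. Then
\[
\hF_{W'',\s''}\circ\hF_{W',\s'}=\sum\pm\hF_{W,\s},
\]
where $\s$ runs over the spin$^c$ structures on $W$ restricting to $\s'$ and $\s''$. \qed
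\end{thm}

\begin{prop}[\cite{OSfour}, Lemma~8.2]\label{p:bplus}
If $b_2^+(W)>0$ then $F^\infty_{W,\s}=0$ for every $\s$. \qed
\end{prop}

From now on $M$ denotes 0--surgery on the right--handed trefoil. Apart from $S^3$, it is the only manifold whose Floer homology we need.

\begin{prop}[\cite{OSabs}, Section~8.1]\label{p:trefoil}
The map $\varphi\colon HF^\infty(-M)\to HF^+(-M)$ is onto, and $HF^+(-M)$ is a sum of two copies of $\Z[U,U^{-1}]/U\Z[U]$. In particular $\hf(-M)\cong\Z^2$. \qed
\end{prop}

We also use the naturality of the connected sum formula for $\hf$. This is well known (cf.~\cite[Section~4]{OSabs} and \cite[Section~3]{HR}), and we recall the reason in the case at hand.

\begin{prop}\label{p:sum}
Let $X$ be a cobordism from $Z$ to $S^3$ made of 2--handles, with $\hf(Z)$ free abelian. For a closed 3--manifold $V$, let $X_V$ be the cobordism from $V\#Z$ to $V$ given by the same handles. If all the maps $\hF_{X,\s}$ are zero, then so are all the maps $\hF_{X_V,\s}$.
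\end{prop}

\begin{proof}
Take a Heegaard triple for $X$, and a triple for $V\times[0,1]$ whose third set of curves is a small translate of the second. Their connected sum at the basepoints is a triple for $X_V$. The disks and triangles counted in the hat theory avoid the basepoint, hence the neck, so they split as products, as in~\cite[Proposition~6.1]{OSprop}. Therefore $\cf(V\#Z)=\cf(V)\otimes\cf(Z)$, and $\hF_{X_V,\s}$ acts on classes of the form $v\otimes z$ as $\pm\id\otimes\hF_{X,\s'}$, where $\s'$ is the spin$^c$ structure on $X$ determined by $\s$. These classes generate $\hf(V\#Z)$ by the K\"unneth theorem, since $\hf(Z)$ is free.
\end{proof}

\subsection*{Contact Ozsv\'ath--Szab\'o invariants}

Legendrian surgery on a link attaches a 2--handle along each component, with framing $-1$ relative to the contact framing.

\begin{thm}[\cite{OScont}, Theorem~4.2; see also \cite{LS1}, Section~2]\label{t:nat}
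If $(Y',\xi')$ is obtained from $(Y,\xi)$ by Legendrian surgery on a link and $W$ is the corresponding cobordism, then, for suitable signs,
\[
c(Y,\xi)=\sum_{\s}\pm\hF_{\overline W,\s}\bigl(c(Y',\xi')\bigr).
\]
\end{thm}

The references treat a single knot. The statement for links follows by induction from Theorem~\ref{t:comp}.

\section{Auxiliary results}\label{s:third}

No contact structures appear in this section. Let $a,b\subset T^2$ be simple closed curves meeting transversely in one point, and denote the right--handed Dehn twists along them by the same letters. In a suitable basis of $H_1(T^2)$,
\[
a=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
b=\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
\]
Both $a^3b$ and $ba^3$ have trace $-1$, so $(a^3b)^3=(ba^3)^3=1$. Let $C_0,\dots,C_{13}$ be the curves which spell, from left to right, the word
\begin{equation}\label{e:word}
a\,(a^3b)^3\,b=a^4\,b\,a^3\,b\,a^3\,b^2 .
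\end{equation}
Choose points $t_0<\dots<t_{13}$ in the interior of a closed interval $I$. Let $L\subset T^2\times I$ be the link with components $C_i\times\{t_i\}$, each with framing $-1$ relative to the torus containing it. Define
\[
P=\bigl(T^2\times I\times[0,1]\bigr)\cup\bigl(\text{2--handles along }L\times\{1\}\bigr).
\]
This is the standard handle description of a Lefschetz fibration $\pi\colon P\to D^2$ with fibre $T^2$ and vanishing cycles $C_0,\dots,C_{13}$; see \cite[Section~8.2]{GS}.

\begin{prop}\label{p:P}
The 4--manifold $P$ has the following properties.
\begin{enumerate}
\item It is obtained from $B^4$ by attaching 2--handles.
\item $\del P\cong M$, and $H_2(\del P)$ is generated by a fibre of $\pi$.
\item $b_2^+(P)>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Attach first the handles along $C_0=a$ and $C_{13}=b$. The result is the cusp neighbourhood $N$, which is $B^4$ with a 2--handle along the 0--framed right--handed trefoil \cite[Section~8.2]{GS}. Since $P$ is $N$ with twelve more 2--handles, (1) follows.

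The twists along $C_1,\dots,C_{12}$ multiply to $(a^3b)^3=1$. Hence the torus bundles $\del P$ and $\del N=M$ have the same monodromy, and so are diffeomorphic. A fibre is connected and nonseparating, so it generates $H_2(M)\cong\Z$. This proves (2).

For (3), let $\gamma_0,\dots,\gamma_{13}$ be the arcs from an interior regular value $p\in D^2$ to the critical values which define the vanishing cycles. Let $\gamma$ be a simple loop through $p$, otherwise disjoint from these arcs, which encloses exactly $\gamma_1,\dots,\gamma_{12}$. The monodromy along $\gamma$ is trivial, so $\pi^{-1}(\gamma)=T^2\times\gamma$. This contains the torus $R=b\times\gamma$, and $R\cdot R=0$ because $b$ can be pushed off itself. Since $C_0=C_1=a$, the thimbles over $\gamma_0$ and $\gamma_1$ form a sphere $S$. The arc $\gamma_0\cup\gamma_1$ crosses $\gamma$ once, at $p$, and in the fibre over $p$ the curves $a$ and $b$ meet once. So $S\cdot R=1$ for suitable orientations, and $(S+kR)^2=S^2+2k$ is positive for large $k$.
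\end{proof}

\begin{prop}\label{p:vanish}
Let $T^2\times I\hookrightarrow Y$ be an orientation--preserving embedding into a closed 3--manifold, and let $W$ be the cobordism obtained from $Y\times[-1,1]$ by attaching 2--handles along $L\times\{1\}$. Then $\hF_{\overline W,\s}=0$ for every spin$^c$ structure $\s$ on $W$.
\end{prop}

\begin{proof}
First regard $P$ minus an open ball as a cobordism $X$ from $-M$ to $S^3$. It has $b_2^+>0$, so Proposition~\ref{p:bplus} gives, in every spin$^c$ structure,
\[
F^+_X\circ\varphi=\varphi\circ F_X^\infty=0 .
\]
By Proposition~\ref{p:trefoil} we get $F^+_X=0$. Then $\iota\circ\hF_X=F^+_X\circ\iota=0$, and since $\iota$ is injective for $S^3$, we have $\hF_X=0$ in every spin$^c$ structure.

Next, $W$ contains $P$ by construction. Push $P$ into the interior of $W$ by removing a collar of $\del P$, and join it to $Y\times\{-1\}$ by a vertical arc. Let $W_1$ be a regular neighbourhood of the union of $Y\times\{-1\}$, the arc and $P$. Then
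\[
W=W_1\cup_{Y\#M}W_2,
\]
where $W_2$ is the closure of the complement. By Proposition~\ref{p:P}(1), $W_1$ is built on $Y$ by attaching the 2--handles of $P$ inside a ball. In other words, $\overline W_1$ is the cobordism $X_{-Y}$ of Proposition~\ref{p:sum}. As $\hf(-M)$ is free, all the maps $\hF_{\overline W_1,\s_1}$ are zero.

Finally, we check that a spin$^c$ structure on $W$ is determined by its restrictions to $W_1$ and $W_2$. The ambiguity is the image of the Mayer--Vietoris map $H^1(Y\#M)\to H^2(W)$, which is Poincar\'e dual to the map
\[
H_2(Y)\oplus H_2(M)=H_2(Y\#M)\longrightarrow H_2(W,\del W)
\]
induced by inclusion. This map is zero: classes in $H_2(Y)$ can be pushed into $Y\times\{-1\}$, and so can the torus fibre generating $H_2(M)$. The sum in Theorem~\ref{t:comp} therefore has a single term, and
\[
\hF_{\overline W,\s}=\pm\hF_{\overline W_1,\s|_{W_1}}\circ\hF_{\overline W_2,\s|_{W_2}}=0. \qedhere
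\]
\end{proof}

\section{Proofs of Theorems~\ref{t:LS} and~\ref{t:main}}\label{s:fourth}

It suffices to prove Theorem~\ref{t:main}. Since $\T_n$ contains $\T_1$, positive torsion gives a contact embedding $\T_1\hookrightarrow(Y,\xi)$. For some $\epsilon>0$ and $I=[-\epsilon,1+\epsilon]$ it extends to a contact embedding
\[
\bigl(T^2\times I,\ \ker(\cos(2\pi z)\,dx-\sin(2\pi z)\,dy)\bigr)\hookrightarrow(Y,\xi).
\]
Indeed, extend it smoothly. The two contact structures agree on $T^2\times[0,1]$, so Moser's argument makes them agree on a neighbourhood of this set.

The torus at height $z$ is foliated by Legendrian lines of direction $(\sin 2\pi z,\cos 2\pi z)$. The vector field $\del_z$ is tangent to $\xi$ and transverse to the tori, so the contact framing of a closed leaf equals its torus framing.

Choose an integer $m\geq1$ so large that $\delta=\frac1{2\pi}\arctan\frac1m<\epsilon$. Let $a$ and $b$ be the linear curves of directions $(0,1)$ and $(1,m)$; they meet in one point. Form a Legendrian link by taking disjoint closed leaves as follows:
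\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cccccc}
\text{height } z & 0 & \delta & \frac12 & \frac12+\delta & 1 & 1+\delta\\ \hline
\text{class of the leaves} & a & b & a & b & a & b\\
\text{number of leaves taken} & 4 & 1 & 3 & 1 & 3 & 2
\end{array}
\]
These curves spell the word~\eqref{e:word}. With the Legendrian surgery framings, and after a small smooth isotopy which moves parallel leaves to distinct heights, they form the framed link $L$ of Section~\ref{s:third}. Hence Legendrian surgery on them yields some contact manifold $(Y',\xi')$, and the corresponding cobordism is the cobordism $W$ of Proposition~\ref{p:vanish}. By that proposition and Theorem~\ref{t:nat},
\[
c(Y,\xi)=\sum_\s\pm\hF_{\overline W,\s}\bigl(c(Y',\xi')\bigr)=0 .
\]
This proves Theorem~\ref{t:main}, and with it Theorem~\ref{t:LS}. \qed

\begin{thebibliography}{99}

\bibitem{Gh} P. Ghiggini, \emph{Infinitely many universally tight contact manifolds with trivial Ozsv\'ath--Szab\'o contact invariants}, Geom. Topol. \textbf{10} (2006), 335--357.

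\bibitem{GHV} P. Ghiggini, K. Honda and J. Van Horn-Morris, \emph{The vanishing of the contact invariant in the presence of torsion}, arXiv:0706.1602.

\bibitem{Gi} E. Giroux, \emph{Structures de contact en dimension trois et bifurcations des feuilletages de surfaces}, Invent. Math. \textbf{141} (2000), 615--689.

\bibitem{GS} R. Gompf and A. Stipsicz, \emph{4--manifolds and Kirby calculus}, Graduate Studies in Mathematics \textbf{20}, Amer. Math. Soc., 1999.

\bibitem{HR} M. Hedden and K. Raoux, \emph{Knot Floer homology and relative adjunction inequalities}, Selecta Math. \textbf{29} (2023); arXiv:2009.05462.

\bibitem{HKM1} K. Honda, W. Kazez and G. Mati\'c, \emph{The contact invariant in sutured Floer homology}, Invent. Math. \textbf{176} (2009), 637--676.

\bibitem{HKM2} K. Honda, W. Kazez and G. Mati\'c, \emph{Contact structures, sutured Floer homology and TQFT}, arXiv:0807.2431.

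\bibitem{LS1} P. Lisca and A. Stipsicz, \emph{Ozsv\'ath--Szab\'o invariants and tight contact three--manifolds, I}, Geom. Topol. \textbf{8} (2004), 925--945.

\bibitem{LS} P. Lisca and A. Stipsicz, \emph{Contact Ozsv\'ath--Szab\'o invariants and Giroux torsion}, Algebr. Geom. Topol. \textbf{7} (2007), 1275--1296; arXiv:math/0604268.

\bibitem{Mas} P. Massot, \emph{Infinitely many universally tight torsion free contact structures with vanishing Ozsv\'ath--Szab\'o contact invariants}, Math. Ann. \textbf{353} (2012), 1351--1376.

\bibitem{Mat} D. Mathews, \emph{Sutured TQFT, torsion, and tori}, arXiv:1102.3450.

\bibitem{OSabs} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four--manifolds with boundary}, Adv. Math. \textbf{173} (2003), 179--261.

\bibitem{OSprop} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and three--manifold invariants: properties and applications}, Ann. of Math. \textbf{159} (2004), 1159--1245.

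\bibitem{OSgen} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. \textbf{8} (2004), 311--334.

\bibitem{OScont} P. Ozsv\'ath and Z. Szab\'o, \emph{Heegaard Floer homology and contact structures}, Duke Math. J. \textbf{129} (2005), 39--61.

\bibitem{OSfour} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangles and invariants for smooth four--manifolds}, Adv. Math. \textbf{202} (2006), 326--400.

\end{thebibliography}

\end{document}
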